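\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Whitney Extension in $\mathbb{H}$ by Spirals]{A Short Proof of Higher Order Whitney Extension and Lusin Approximation in the Heisenberg Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{58C25, 53C17}
\keywords{Whitney extension theorem; finiteness principle; Heisenberg group}

\begin{document}

\begin{abstract}
We give a short proof of the $C^\infty$ Whitney extension theorem of Pinamonti, Speight, and Zimmerman for horizontal curves in the Heisenberg group. The area error on each gap of the compact set is removed by one explicit spiral, which does not depend on the order of smoothness. The same construction proves their $C^{m,\omega}$ finiteness principle and their $C^{m,\omega}$ and $C^\infty$ Lusin theorems. The only extension results we assume are the classical ones for real functions of one variable.
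\end{abstract}

\maketitle

\section{Introduction}

Whitney \cite{W1} showed that derivatives prescribed on a compact set come from a smooth function exactly when they are compatible with Taylor's formula. On the real line he also treated the problem in which only values are prescribed \cite{W2}. The answer there can be phrased as a finiteness principle \cite{BS}: to extend in $C^{m,\omega}$, it is enough to extend from every $m+2$ points with a uniform bound.

For a curve $(f,g,h)$ in the Heisenberg group $\HH$, the extension should in addition be horizontal, so that $h$ records the signed area swept out by $(f,g)$. The $C^1$ theory began with Speight \cite{Sp} and Zimmerman \cite{Z1} and was carried to pliable Carnot groups by Juillet and Sigalotti \cite{JS}. Drake, Israel, and Zimmerman \cite{DIZ} have recently applied Glaeser refinement to the $C^1$ problem. In higher order, extension theorems in $\HH$ were proved for $C^m$ curves in \cite{PSZ1} and for $C^{m,\omega}$ curves in \cite{SZ}. The former led to a Lusin theorem \cite{CPS}, to a finiteness principle with a loss of regularity \cite{Z2}, and to an extension theorem in free step $2$ groups \cite{Sh}. Building on this work, Pinamonti, Speight, and Zimmerman \cite{PSZ2} proved a $C^\infty$ extension theorem and three companion results. We reprove all four in full, without using any earlier theorem about $\HH$.

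We keep the plan of \cite{PSZ1}: extend $(f,g)$ by Whitney's theorem, perturb it on each gap of the compact set so that it sweeps out the right area, and lift. The difficulty is to make the perturbation small enough. In \cite{SZ,PSZ2} there are three cases, according to whether $f'$, $g'$, or neither is large, and bumps are placed on subintervals found with Markov's inequality. The outcome depends on $m$. For $C^\infty$ curves, the order must therefore be matched to the length of each gap before the pieces are glued.

We use one formula instead. Write $z=f+ig$, rescale the gap to $[0,1]$, fix a bump function $\eta$, and suppose that an area $d\geq0$ is missing. We add to $z$ the spiral
\[
\phi(t)=is\,\eta(t)e^{i(\theta-\xi t)},
\]
where $\xi\in[1,2]$ maximizes the modulus of $\int_0^1\eta z'e^{i\xi t}\,dt=\lambda e^{i\theta}$. The area increases by exactly $4\lambda s+2\xi s^2$, so $s$ is found by solving a quadratic equation. Equivalence of norms on polynomials of degree at most $m$ then gives the required bound on $s$, for every $m$ at once. The resulting extension statement (Proposition~\ref{p-main}) requires only absolute continuity of the third coordinate. That coordinate never has to be glued, since the lift inherits its smoothness from the plane curve.

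The first consequence (Theorem~\ref{t-infty}) is the $C^\infty$ extension theorem, which now takes a few lines. The second (Theorem~\ref{t-finite}) is the $C^{m,\omega}$ finiteness principle. Here Rolle's theorem replaces the discrete area and velocity of \cite{Z2,PSZ2}, and no preliminary repair of the third coordinate is needed. The last two (Theorems~\ref{t-lusin} and~\ref{t-lusininfty}) are the Lusin theorems. For these we need neither higher differentiability of the third coordinate nor measurability of Taylor coefficients.

Several ingredients are borrowed. Lemmas~\ref{l-area} and~\ref{l-AV} condense computations from \cite{PSZ1,SZ}. The choice of interpolation points in Section~\ref{s-finite} and the comparison of polynomials in Lemma~\ref{l-regular} follow \cite{PSZ2}. Adding small spirals or loops to meet a differential constraint is an old device, used by Nash \cite{N} and in Legendrian approximation \cite{HMW}. The contribution of this paper is the choice of spiral in Lemma~\ref{l-spiral} and the reduction of all four theorems to Proposition~\ref{p-main}.

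Section~\ref{s-prelim} contains definitions and the classical theorems. Section~\ref{s-spiral} contains the construction. It is applied to $C^\infty$ extension in Section~\ref{s-infty}, to the finiteness principle in Section~\ref{s-finite}, and to Lusin approximation in Section~\ref{s-lusin}. The last three sections are independent of one another.

\section{Preliminaries}\label{s-prelim}

\subsection{Whitney Extension on the Real Line}

Throughout, $m\geq1$ is an integer and $K\subset\R$ is compact and nonempty. A \emph{gap} of $K$ is a bounded component of $\R\setminus K$. We write $x\lesssim_M y$ if $x\leq Cy$ with $C$ depending only on $M$. A \emph{modulus of continuity} is a continuous, increasing, concave function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It satisfies
\begin{equation}\label{e-concave}
\omega(\ell)\min\{1,t/\ell\}\leq\omega(t)\qquad\text{for all }t,\ell>0.
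\end{equation}
The space $C^{m,\omega}(\R)$ consists of the $C^m$ functions $u$ for which
\[
\|u\|:=\sup_{x\neq y}\frac{|D^mu(x)-D^mu(y)|}{\omega(|x-y|)}<\infty.
\]
For maps into $\CC$ or $\R^3$, all notions are understood componentwise and the seminorms of the real components are added.

If $u\in C^{m,\omega}(\R)$ has compact support, then $u,\dots,D^mu$ are bounded and, by \eqref{e-concave}, have modulus of continuity $O(\omega)$. Products of such functions have the same two properties. Likewise, multiplication by a smooth compactly supported cutoff preserves $C^{m,\omega}(\R)$.

\begin{definition}
A \emph{jet} on $K$ is a finite or infinite sequence $F=(F^k)_{k\geq0}$ of continuous real functions on $K$. Its Taylor polynomials are $T_a^mF(x)=\sum_{k=0}^mF^k(a)(x-a)^k/k!$, and $T_a^mu$ has the usual meaning for a function $u$. Consider the remainders
\[
F^k(b)-D^k(T_a^mF)(b),\qquad a,b\in K,\quad 0\leq k\leq m.
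\]
The jet is a \emph{Whitney field of class $C^m$} if they are uniformly $o(|b-a|^{m-k})$ as $|b-a|\to0$, and \emph{of class $C^\infty$} if this holds for all $m$. It is \emph{of class $C^{m,\omega}$} if their absolute values are at most $C\omega(|b-a|)|b-a|^{m-k}$ for some constant $C$.
\end{definition}

We use the following classical results. See \cite{W1} for (1), \cite{W1,G} for (2), and \cite{W2,BS} for (3).

\begin{theorem}\label{t-classical}\leavevmode
\begin{enumerate}
\item If $F$ is a Whitney field of class $C^\infty$ on $K$, there is $u\in C^\infty(\R)$ with $D^ku|_K=F^k$ for all $k$.
\item If $F$ is a Whitney field of class $C^{m,\omega}$ on $K$, there is $u\in C^{m,\omega}(\R)$ with $D^ku|_K=F^k$ for $0\leq k\leq m$.
\item Let $\#K\geq m+2$, let $v\colon K\to\R$ be continuous, and let $M>0$. Suppose that the restriction of $v$ to any $m+2$ points has a $C^{m,\omega}(\R)$ extension of seminorm at most $M$. Then there is $u\in C^{m,\omega}(\R)$ with $u|_K=v$.
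\end{enumerate}
\end{theorem}

After multiplying by a cutoff, we may take $u$ to have compact support in each case.

We also need an elementary estimate. Suppose $u\in C^{m,\omega}(\R)$ is real valued and each of $u',\dots,D^mu$ has a zero in an interval $J$ of length $\ell$. Then $|D^mu|\leq\|u\|\omega(\ell)$ on $J$, and repeated integration gives
\begin{equation}\label{e-zeros}
\int_J|u'|\leq\|u\|\,\ell^m\omega(\ell).
\end{equation}

\subsection{Horizontal Curves, Area Discrepancy, and Velocity}

The Heisenberg group $\HH$ is $\R^3$ with the product
\[
(x,y,t)*(x',y',t')=(x+x',\,y+y',\,t+t'+2(yx'-xy')).
\]
We write a curve $(f,g,h)$ in $\HH$ as $(z,h)$ with $z=f+ig$. It is \emph{horizontal} if it is locally absolutely continuous and, almost everywhere,
\begin{equation}\label{e-horiz}
h'=2(f'g-fg')=2\im(z\overline{z'}).
\end{equation}

Whenever an interval $[a,b]$ with $a<b$ is under discussion, we put
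\[
\ell=b-a,\qquad r=\ell^m\omega(\ell).
\]
The hypotheses in \cite{PSZ2} are stated in terms of the following two quantities.

\begin{definition}
Let $\gamma=(F,G,H)$ be a triple of jets on $K$, let $a<b$ be points of $K$, and abbreviate $T=T_a^m$. The \emph{area discrepancy} and \emph{$\omega$-velocity} are
\begin{align*}
A^m(\gamma;a,b)&=H^0(b)-H^0(a)-2\int_a^b\big((TF)'\,TG-(TG)'\,TF\big)\\
&\qquad+2F^0(a)\big(G^0(b)-TG(b)\big)-2G^0(a)\big(F^0(b)-TF(b)\big),\\
V_\omega^m(\gamma;a,b)&=r^2+r\int_a^b\big(|(TF)'|+|(TG)'|\big).
\end{align*}
For a $C^m$ curve $\gamma$, these are computed from its derivatives.
\end{definition}

It is easier to work with the curve itself than with its Taylor polynomial. For absolutely continuous $z\colon[a,b]\to\CC$ and real valued $h$, set
\begin{align*}
L(z)&=\int_a^b|z'|, & S(z)&=2\int_a^b\im(z\overline{z'}),\\
W(z)&=r\big(r+L(z)\big), & \Delta(z,h)&=h(b)-h(a)-S(z).
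\end{align*}
A horizontal curve has $\Delta=0$ on every interval. If $z\in C^{m,\omega}(\R,\CC)$, then \eqref{e-zeros} gives
\begin{equation}\label{e-taylor}
L(z-T_a^mz)\leq\|z\|\,r.
\end{equation}

\subsection{Lusin Approximation}

Let $I$ be a compact interval of positive length, and let $|E|$ denote the Lebesgue measure of a set $E$.

\begin{definition}
A horizontal curve $\Gamma\colon I\to\HH$ has the \emph{$(m,\omega)$-Lusin property} if, for each $\varepsilon>0$, some $C^{m,\omega}$ horizontal curve agrees with $\Gamma$ outside a set of measure less than $\varepsilon$. The \emph{$\infty$-Lusin property} is defined in the same way with $C^\infty$ horizontal curves.
\end{definition}

\begin{definition}
Let $n\geq0$. A function $u\in L^1(I)$ is \emph{$n$ times $L^1$ differentiable} at an interior point $x$ if some polynomial $p$ of degree at most $n$ satisfies
\[
\frac1{2\rho}\int_{x-\rho}^{x+\rho}|u-p|=o(\rho^n)\qquad\text{as }\rho\to0.
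\]
It is \emph{$n$ times $L^{1,\omega}$ differentiable} at $x$ if this holds with $O(\omega(\rho)\rho^n)$ on the right.
\end{definition}

\section{Correcting Area with Spirals}\label{s-spiral}

The goal of this section is Proposition~\ref{p-main}, on which all four theorems rest. We first record how area responds to a perturbation.

\begin{lemma}\label{l-area}
Let $z,\phi\colon[a,b]\to\CC$ be absolutely continuous with $\phi(a)=0$. Then
\begin{equation}\label{e-area}
S(z+\phi)-S(z)=2\im\big(z(b)\overline{\phi(b)}\big)+4\im\int_a^b\phi\,\overline{z'}+S(\phi).
\end{equation}
If $L(\phi)\leq Mr$, then $W(z)\lesssim_MW(z+\phi)\lesssim_MW(z)$ and
\[
\big|S(z+\phi)-S(z)-2\im\big(z(a)\overline{\phi(b)}\big)\big|\lesssim_MW(z).
\]
\end{lemma}

\begin{proof}
For \eqref{e-area}, expand $S(z+\phi)$ and integrate $z\overline{\phi'}$ by parts. The comparison of the values of $W$ follows from $|L(z+\phi)-L(z)|\leq Mr$. Since $|\phi|\leq L(\phi)$ and $|z(b)-z(a)|\leq L(z)$, identity \eqref{e-area} bounds the left side of the last inequality by $6L(\phi)L(z)+2L(\phi)^2\lesssim_MW(z)$.
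\end{proof}

\begin{lemma}\label{l-AV}
Let $\gamma=(z,h)\in C^{m,\omega}(\R,\R^3)$ with $\|z\|\leq M$. On every interval $[a,b]$,
\[
W(z)\lesssim_MV_\omega^m(\gamma;a,b)\lesssim_MW(z)
\quad\text{and}\quad
|A^m(\gamma;a,b)-\Delta(z,h)|\lesssim_MW(z).
\]
\end{lemma}

\begin{proof}
Put $P=T_a^mz$ and $\phi=z-P$. The definitions give $W(P)\leq V^m_\omega(\gamma;a,b)\leq2W(P)$ and
\[
A^m(\gamma;a,b)-\Delta(z,h)=S(P+\phi)-S(P)-2\im\big(P(a)\overline{\phi(b)}\big).
\]
By \eqref{e-taylor}, Lemma~\ref{l-area} applies to $P$ and $\phi$.
\end{proof}

The next lemma is the main step. In its statement, $\phi$ is chosen before $m$, $R$, and $P$.

\begin{lemma}\label{l-spiral}
Let $z\colon[a,b]\to\CC$ be absolutely continuous and let $d\in\R$. There is a smooth $\phi\colon\R\to\CC$, compactly supported in $(a,b)$, with the following properties.
\begin{enumerate}
\item $S(z+\phi)-S(z)=d$.
\item Whenever $R>0$ and a complex polynomial $P$ of degree at most $m$ satisfy
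\[
L(z-P)\leq R\qquad\text{and}\qquad|d|\leq R\big(R+L(z)\big),
\]
we have $|D^k\phi|\lesssim_{m,k}R\,\ell^{-k}$ for all $k\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Increasing affine changes of variable preserve $S$ and $L$, while complex conjugation reverses the sign of $S$. We may therefore assume $[a,b]=[0,1]$ and $d\geq0$. Fix once and for all a smooth $\eta\geq0$, compactly supported in $(0,1)$, with $\int\eta^2=1$. For $u\in L^1([0,1],\CC)$ put
\[
\widehat u(\xi)=\int_0^1\eta(t)u(t)e^{i\xi t}\,dt,\qquad\|u\|_*=\max_{1\leq\xi\leq2}|\widehat u(\xi)|.
\]
Let $\lambda=\|z'\|_*$, and choose $\xi\in[1,2]$ and $\theta\in\R$ with $\widehat{z'}(\xi)=\lambda e^{i\theta}$. For $s\geq0$ consider
\[
\phi(t)=is\,\eta(t)e^{i(\theta-\xi t)}.
\]
Then $\int_0^1\phi\,\overline{z'}=is\lambda$ and $\im(\phi\overline{\phi'})=\xi s^2\eta^2$. By \eqref{e-area},
\begin{equation}\label{e-quadratic}
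S(z+\phi)-S(z)=4\lambda s+2\xi s^2.
\end{equation}
Take the unique $s\geq0$ for which this equals $d$. This gives (1).

For (2), observe that the seminorm $\|\cdot\|_*$ is a norm on polynomials. Indeed, if $\|p\|_*=0$, then the entire function $\widehat p$ vanishes on $[1,2]$, hence everywhere. Differentiating at $0$ gives $\int_0^1\eta(t)p(t)t^k\,dt=0$ for all $k$, so $\int_0^1\eta|p|^2=0$ and $p=0$. Norms on a finite dimensional space are equivalent, and so
\[
L(P)\lesssim_m\|P'\|_*\leq\lambda+\|P'-z'\|_*\leq\lambda+R\max\eta.
\]
Hence $R+L(z)\leq2R+L(P)\leq C(R+\lambda)$ for some $C=C(m)\geq1$. By \eqref{e-quadratic},
\[
s(s+\lambda)\leq d\leq R\big(R+L(z)\big)\leq CR(CR+\lambda),
\]
which forces $s\leq CR$. Finally, $|D^k\phi|\lesssim_ks$ because $\eta$ is fixed and $1\leq\xi\leq2$.
\end{proof}

\begin{definition}
Let $z\in C^{m,\omega}(\R,\CC)$ have compact support, and let $h$ be real valued and absolutely continuous on $[\min K,\max K]$. We call $(z,h)$ \emph{$(m,\omega)$-admissible on $K$} if
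\begin{enumerate}
\item[(a)] $h'=2\im(z\overline{z'})$ almost everywhere on $K$, and
\item[(b)] there is a constant $C$ such that $|\Delta(z,h)|\leq CW(z)$ on every gap $(a,b)$ of $K$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p-main}
If $(z,h)$ is $(m,\omega)$-admissible on $K$, there is a horizontal curve $(\widetilde z,\widetilde h)\in C^{m,\omega}(\R,\R^3)$ such that, on $K$,
\[
\widetilde h=h\qquad\text{and}\qquad D^k\widetilde z=D^kz\quad\text{for }0\leq k\leq m.
\]
One curve has these properties for all the pairs $(m,\omega)$ for which $(z,h)$ is admissible.
\end{proposition}

\begin{proof}
Enumerate the gaps as $(a_j,b_j)$, with lengths $\ell_j$. On the $j$th gap, let $\phi_j$ be given by Lemma~\ref{l-spiral} with $d=\Delta(z,h)$. With $x_0=\min K$, define
\[
\phi=\sum_j\phi_j,\qquad\widetilde z=z+\phi,\qquad\widetilde h(x)=h(x_0)+2\int_{x_0}^x\im\big(\widetilde z\,\overline{\widetilde z'}\big).
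\]
These formulas do not involve $m$ or $\omega$.

\emph{Regularity.} By \eqref{e-taylor} and (b), part (2) of Lemma~\ref{l-spiral} applies on each gap with $P=T_{a_j}^mz$ and $R=\max\{1,C,\|z\|\}\,\ell_j^m\omega(\ell_j)$. Thus, with $C_1$ independent of $j$,
\[
|D^k\phi_j|\leq C_1\omega(\ell_j)\ell_j^{m-k}\qquad\text{for }0\leq k\leq m+1.
\]
The supports are disjoint, and $\ell_j\to0$ if there are infinitely many gaps. Hence $\sum_jD^k\phi_j$ converges uniformly for $k\leq m$. It follows that $\phi$ is $C^m$ and that $D^k\phi=0$ on $K$ for $k\leq m$. The bounds for $k=m$ and $k=m+1$, together with \eqref{e-concave}, give
\[
|D^m\phi_j(x)-D^m\phi_j(y)|\leq2C_1\omega(\ell_j)\min\{1,|x-y|/\ell_j\}\leq2C_1\omega(|x-y|)
\]
for all $x,y\in\R$. For fixed $x$ and $y$, the left side is nonzero for at most two indices $j$. So $\widetilde z$ is $C^{m,\omega}$, and it has compact support. By the Leibniz rule, $D^m\widetilde h$ is a linear combination of products of derivatives of order at most $m$ of the components of $\widetilde z$. Hence $\widetilde h\in C^{m,\omega}(\R)$. The curve is horizontal by the definition of $\widetilde h$.

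\emph{Values on $K$.} The function $u=\widetilde h-h$ is absolutely continuous on $[\min K,\max K]$, and $u(x_0)=0$. By (a), $u'=0$ almost everywhere on $K$. On each gap,
\[
\int_{a_j}^{b_j}u'=S(z+\phi_j)-h(b_j)+h(a_j)=0
\]
by the choice of $\phi_j$. For $x\in K$, the set $[x_0,x]\setminus K$ is a union of whole gaps. Therefore $u(x)=\int_{x_0}^xu'=0$.
\end{proof}

\section{$C^\infty$ Whitney Extension}\label{s-infty}

We can now prove the extension theorem \cite[Theorem 5.1]{PSZ2}.

\begin{theorem}\label{t-infty}
Let $\omega(t)=t$, and let $\gamma=(F,G,H)$ be a triple of infinite jets on a compact set $K\subset\R$. There is a horizontal curve $\Gamma\in C^\infty(\R,\R^3)$ with $D^k\Gamma|_K=(F^k,G^k,H^k)$ for all $k\geq0$ if and only if the following hold for every $m\geq1$:
\begin{enumerate}
\item $F$, $G$, and $H$ are Whitney fields of class $C^m$ on $K$;
\item on $K$ we have
\[
H^m=2\sum_{j=0}^{m-1}\binom{m-1}{j}\big(F^{m-j}G^j-G^{m-j}F^j\big);
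\]
\item there is $C_m>0$ such that $|A^m(\gamma;a,b)|\leq C_mV_\omega^m(\gamma;a,b)$ for all $a<b$ in $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $\Gamma$ exists. Taylor's theorem gives (1), and differentiating \eqref{e-horiz} gives (2). Multiply $\Gamma$ by a cutoff equal to $1$ near $[\min K,\max K]$. The product is $C^{m,\omega}$ for every $m$ and has $\Delta=0$ between any two points of $K$. So Lemma~\ref{l-AV} gives (3).

Conversely, assume (1)--(3). By Theorem~\ref{t-classical}(1), some compactly supported smooth curve $(z,h)$ has the prescribed derivatives on $K$. It is $(m,\omega)$-admissible for every $m$: condition (a) follows from the case $m=1$ of (2), and (b) follows from (3) and Lemma~\ref{l-AV}. Proposition~\ref{p-main} gives one horizontal curve $\Gamma=(\widetilde z,\widetilde h)$ which is $C^m$ for every $m$ and satisfies $\widetilde h=H^0$ and $D^k\widetilde z=F^k+iG^k$ on $K$ for all $k$. Differentiating \eqref{e-horiz} for $\Gamma$ and comparing with (2) shows that $D^k\widetilde h=H^k$ on $K$ for all $k\geq1$.
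\end{proof}

\begin{remark}
In \cite{PSZ2} the conditions are listed for $m=0$ as well. For that value, (1) is just continuity, and (2) must be omitted, since it would read $H^0=0$. Condition (3) for $m=0$ was not needed above. It is necessary because a smooth horizontal curve has $|A^0|=|S(z-z(a))|\leq2L(z)^2$, while $V^0_\omega=\ell^2$.
\end{remark}

\begin{remark}
With $m$ fixed, $\omega$ arbitrary, and Theorem~\ref{t-classical}(2) in place of Theorem~\ref{t-classical}(1), the same argument proves the $C^{m,\omega}$ extension theorem \cite[Theorem 1.1]{SZ}. We will not need that theorem.
\end{remark}

\section{The $C^{m,\omega}$ Finiteness Principle}\label{s-finite}

Next we prove \cite[Theorem 3.2]{PSZ2}. That statement imposes \eqref{e-finite} on all pairs in $K$, while its proof uses only pairs in $X$. We cover both versions.

\begin{theorem}\label{t-finite}
Let $K\subset\R$ be compact, with finitely many isolated points and $\#K\geq m+2$. A continuous map $\gamma\colon K\to\HH$ extends to a horizontal curve in $C^{m,\omega}(\R,\R^3)$ if and only if there is $M>0$ with the following property. For each $X\subset K$ with $\#X=m+2$, some $\Gamma_X\in C^{m,\omega}(\R,\R^3)$ satisfies $\Gamma_X=\gamma$ on $X$, $\|\Gamma_X\|\leq M$, and
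\begin{equation}\label{e-finite}
|A^m(\Gamma_X;a,b)|\leq MV_\omega^m(\Gamma_X;a,b)
\end{equation}
for all $a<b$ in $X$. The same equivalence holds if \eqref{e-finite} is required for all $a<b$ in $K$.
\end{theorem}

\begin{proof}
If $\Gamma$ is a horizontal $C^{m,\omega}$ extension, take $\Gamma_X=\Gamma$. For $M$ large, Lemma~\ref{l-AV} gives \eqref{e-finite} for all $a<b$.

Conversely, suppose the curves $\Gamma_X=(z_X,h_X)$ exist. By Theorem~\ref{t-classical}(3), $\gamma$ has a compactly supported extension $(z,h)\in C^{m,\omega}(\R,\R^3)$. By Proposition~\ref{p-main}, it suffices to show that $(z,h)$ is admissible. Implied constants below depend only on $m$, $M$, and $\|z\|$.

Let $a<b$ be points of $K$, at least one of which is a limit point of $K$. Adding $m$ points of $K$ close to that one, we obtain a set $X\ni a,b$ of $m+2$ points lying in an interval $J$ of length $2\ell$. Both components of $z_X-z$ vanish on $X$. By Rolle's theorem, each of their derivatives of orders $1,\dots,m$ has a zero in $J$. Hence \eqref{e-zeros} and $\omega(2\ell)\leq2\omega(\ell)$ give $L(z_X-z)\lesssim r$. The two curves agree at $a$ and $b$, so Lemma~\ref{l-area} yields
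\[
|\Delta(z,h)-\Delta(z_X,h_X)|=|S(z_X)-S(z)|\lesssim W(z),\qquad W(z_X)\lesssim W(z).
\]
By \eqref{e-finite} and Lemma~\ref{l-AV}, $|\Delta(z_X,h_X)|\lesssim W(z_X)$. Therefore
\begin{equation}\label{e-defect}
|\Delta(z,h)|\lesssim W(z)\qquad\text{on }[a,b].
\end{equation}

Only finitely many gaps have two isolated endpoints, and $W(z)>0$ on each. So \eqref{e-defect} gives (b) after enlarging the constant. Now let $x$ be a limit point of $K$. Apply \eqref{e-defect} between $x$ and $y\in K\setminus\{x\}$, divide by $\ell=|y-x|$, and let $y\to x$. Since $W(z)/\ell\to0$, we obtain $h'(x)=2\im(z(x)\overline{z'(x)})$. This gives (a).
\end{proof}

\section{$C^{m,\omega}$ and $C^\infty$ Lusin Approximation}\label{s-lusin}

Finally we prove \cite[Theorems 4.9 and 6.1]{PSZ2}. Fix a compact interval $I$ and a horizontal curve $\Gamma=(f,g,h)\colon I\to\HH$, and put $z=f+ig$. Call a compact set $K\subset I$ \emph{$(m,\omega)$-regular} if there is $N>0$ such that each $x\in K$ has a complex polynomial $P_x$ of degree at most $m$ with
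\begin{equation}\label{e-regular}
P_x(x)=z(x),\qquad\Big|\int_x^y|z'-P_x'|\Big|\leq N|y-x|^m\omega(|y-x|)\quad\text{for all }y\in I.
\end{equation}
In particular, this implies
\begin{equation}\label{e-pointwise}
|z(y)-P_x(y)|\leq N|y-x|^m\omega(|y-x|)\qquad\text{for all }y\in I.
\end{equation}

\begin{lemma}\label{l-large}
Suppose $f'$ and $g'$ are $m-1$ times $L^{1,\omega}$ differentiable almost everywhere. For every $\varepsilon>0$ there is an $(m,\omega)$-regular set $K$ with $|I\setminus K|<\varepsilon$.
\end{lemma}

\begin{proof}
For $N\in\mathbb N$, let $E_N$ be the set of $x\in I$ at which \eqref{e-regular} holds for some polynomial of degree at most $m$ whose coefficients have modulus at most $N$. This set is closed. Indeed, if $x_n\in E_N$ and $x_n\to x$, then the coefficients of the corresponding polynomials converge along a subsequence, and \eqref{e-regular} passes to the limit.

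Suppose $z'$ is $m-1$ times $L^{1,\omega}$ differentiable at $x$ with polynomial $p$. Then $P_x(y)=z(x)+\int_x^yp$ satisfies \eqref{e-regular} for some $N$ and all $y$ near $x$. Since $z'\in L^1(I)$, it does so for all $y\in I$ once $N$ is increased. Thus the increasing sets $E_N$ cover almost all of $I$, and we take $K=E_N$ with $N$ large.
\end{proof}

\begin{lemma}\label{l-regular}
Let $K$ be $(m,\omega)$-regular. Then $Z^k(x)=(D^kP_x)(x)$, $0\leq k\leq m$, is a Whitney field of class $C^{m,\omega}$ on $K$. If $w\in C^{m,\omega}(\R,\CC)$ is any compactly supported extension of this field, then $w=z$ on $K$ and $(w,h)$ is $(m,\omega)$-admissible on $K$.
\end{lemma}

\begin{proof}
Let $a<b$ be points of $K$. By \eqref{e-pointwise}, $|P_a-P_b|\leq2Nr$ on $[a,b]$. Rescaling to $[0,1]$ and using equivalence of norms on polynomials of degree at most $m$, we obtain
\[
|D^k(P_a-P_b)|\lesssim_mN\omega(\ell)\ell^{m-k}\qquad\text{on }[a,b],\quad0\leq k\leq m.
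\]
Since $T_x^mZ=P_x$, evaluation at $a$ and $b$ gives the remainder estimates for a Whitney field. These also imply that each $Z^k$ is continuous.

We have $w=Z^0=z$ on $K$. Hence $w'=z'$ at every limit point of $K$ at which $z$ is differentiable, and so almost everywhere on $K$. As $\Gamma$ is horizontal, (a) follows. On a gap $(a,b)$, \eqref{e-regular} and \eqref{e-taylor} give
\[
L(z-w)\leq L(z-P_a)+L(P_a-w)\leq(N+\|w\|)r.
\]
Moreover $h(b)-h(a)=S(z)$, and $z-w$ vanishes at $a$ and $b$. Lemma~\ref{l-area} now gives $|\Delta(w,h)|=|S(z)-S(w)|\lesssim_{N,\|w\|}W(w)$, which is (b).
\end{proof}

\begin{theorem}\label{t-lusin}
If $f'$ and $g'$ are $m-1$ times $L^{1,\omega}$ differentiable almost everywhere in $I$, then $\Gamma$ has the $(m,\omega)$-Lusin property.
\end{theorem}

\begin{proof}
Given $0<\varepsilon<|I|$, take $K$ from Lemma~\ref{l-large}. Lemma~\ref{l-regular} and Theorem~\ref{t-classical}(2) provide an admissible pair $(w,h)$ equal to $\Gamma$ on $K$. Proposition~\ref{p-main} then gives a $C^{m,\omega}$ horizontal curve equal to $\Gamma$ on $K$.
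\end{proof}

\begin{theorem}\label{t-lusininfty}
If, for every $m$, the functions $f'$ and $g'$ are $m$ times $L^1$ differentiable almost everywhere in $I$, then $\Gamma$ has the $\infty$-Lusin property.
\end{theorem}

\begin{proof}
Let $\omega(t)=t$ and $0<\varepsilon<|I|$. A function which is $m$ times $L^1$ differentiable at $x$ is $m-1$ times $L^{1,\omega}$ differentiable there, as one sees by discarding the term in $(y-x)^m$ from its polynomial. So Lemma~\ref{l-large} gives, for each $m\geq1$, an $(m,\omega)$-regular set $K_m$ with polynomials $P_x^m$ and $|I\setminus K_m|<2^{-m}\varepsilon$. The set $K=\bigcap_mK_m$ is $(m,\omega)$-regular for every $m$, and $|I\setminus K|<\varepsilon$.

For $x\in K$ and $n\geq m$, \eqref{e-pointwise} shows that $P_x^n(y)-P_x^m(y)=O(|y-x|^{m+1})$ as $y\to x$ in $I$. Hence $Z^k(x)=(D^kP_x^m)(x)$ does not depend on $m\geq\max\{k,1\}$. By Lemma~\ref{l-regular}, $(Z^k)_{k\geq0}$ is a Whitney field of class $C^\infty$. Theorem~\ref{t-classical}(1) gives it a compactly supported smooth extension $w$. By Lemma~\ref{l-regular} again, $(w,h)$ equals $\Gamma$ on $K$ and is $(m,\omega)$-admissible for every $m$. The horizontal curve given by Proposition~\ref{p-main} is therefore $C^\infty$ and equals $\Gamma$ on $K$.
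\end{proof}

\end{document}
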